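\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Mat}{\mathbb M}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lc}{\mathfrak L}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{A short resolution of the Yang-Mills Plateau problem\\ in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrache and Rivi\`ere showed that the Yang-Mills energy on the $5$-dimensional ball has a
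minimizer among weak connections with given trace, and that minimizers have isolated
singularities. We give a short proof of this theorem and of the underlying weak closure
theorem, for every compact Lie group.\\
Existence follows from an estimate for the radial gauge with generic center, which even gives
strong $L^2$-compactness modulo gauge. Regularity follows from three explicit competitors,
together with a gauge obtained by solving a linear equation. The same linear equation shows
that the slicing condition in the definition of weak connections is always satisfied. We use
no Coulomb gauge extraction, no approximation in energy by connections with defects, and no
dimension reduction.\\

\textit{MSC classes}: 58E15, 53C07, 49Q20, 35J47.
\end{abstract}

\section{Introduction}
\subsection{The Plateau problem for connections}
Let $G$ be a compact Lie group, and fix an $\Ad$-invariant inner product on its Lie algebra
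$\g$. A connection form on a Riemannian manifold $M$ is a $\g$-valued $1$-form $A$. Its
curvature and its Yang-Mills energy are
\[
F_A=dA+A\wedge A\ ,\qquad \YM(A)=\int_M|F_A|^2\ .
\]
A gauge $g:M\to G$ replaces $A$ by $A^g=g^{-1}dg+g^{-1}Ag$ and leaves $|F_A|$ unchanged.
The Yang-Mills Plateau problem asks for an extension of least energy of a connection given on
$\partial M$. Up to dimension $4$ it is studied through Uhlenbeck's Coulomb gauges
\cite{Uhl2}. From dimension $5$ on, Sobolev connections are not closed under limits of
bounded energy, and a larger class is needed.

\subsection{Weak connections and their traces}
We work throughout in the class
\[
\Lc(M):=\left\{A\in L^2(M,\Lambda^1M\otimes\g):\
F_A\stackrel{\mathcal D'}{=}dA+A\wedge A\in L^2\right\}\ ,
\]
and a \emph{gauge} is always a map in $W^{1,2}(M,G)$. For a $1$-form $A$ on the open unit
ball $\B^5$, we denote by $A(r)$ its pullback under the map $\Sp^4\to\partial B_r$,
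$z\mapsto rz$. It is defined for a.e.\ $r$. On $\Lc(\Sp^4)$ we use the pseudo-distance
\[
\dist(a,b):=\inf\left\{\|a-b^g\|_{L^2(\Sp^4)}:\ g\in W^{1,2}(\Sp^4,G)\right\}\ .
\]

\begin{definition}[{\cite[Definitions 1.7 and 1.18]{PR}}]
For a $4$-manifold $M$, let $\mathfrak A_G(M)$ be the set of $A\in\Lc(M)$ which are locally
gauge-equivalent to $W^{1,2}$-forms. The space $\mathfrak a_G(\B^5)$ of \emph{weak
connections} consists of those $A\in\Lc(\B^5)$ whose restriction to $\partial B_r(p)$ is in
$\mathfrak A_G$, for every center $p$ and a.e.\ $r$. Its quotient by the gauges is
$\mathcal A_G(\B^5)$. For $\phi\in\mathfrak A_G(\Sp^4)$, a class $[A]$ belongs to
$\mathcal A_G^\phi(\B^5)$ if $\dist(A(r),\phi)\to0$ as $r\uparrow1$ outside a null set.
\end{definition}

A point is \emph{regular} for $A$ if on some neighborhood of it $A^g$ is smooth for some
gauge $g$. The other points of $\B^5$ are \emph{singular}. Two such gauges differ by a smooth
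map, so over the regular set $A$ is a smooth connection on a smooth bundle. This is the notion
of regularity used in \cite[Section 4.2.2]{PR}.

\subsection{Existence and optimal regularity of minimizers}
Our purpose is to give a simpler proof of the main result of Petrache and Rivi\`ere
\cite[Theorems 1.20 and 1.21]{PR}.

\begin{theorem}[\textbf{solution of the Yang-Mills Plateau problem}]\label{main}
Let $\phi\in\mathfrak A_G(\Sp^4)$.
\begin{enumerate}
\item The infimum of $\YM$ over $\mathcal A_G^\phi(\B^5)$ is attained.
\item A minimizer has only finitely many singular points in each compact subset of $\B^5$.
\end{enumerate}
\end{theorem}

\subsection{Compactness and weak closure}
Part 1 rests on the following form of the closure theorem \cite[Theorem 1.11]{PR}.

\begin{theorem}[\textbf{compactness and weak closure}]\label{wclos}
Let $A_k\in\mathfrak a_G(\B^5)$ satisfy $\sup_k\YM(A_k)<\infty$.
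\begin{enumerate}
\item There are gauges $g_k$ and $A\in\mathfrak a_G(\B^5)$ such that, along a subsequence,
$A_k^{g_k}\to A$ strongly in $L^2$ and $F_{A_k^{g_k}}\rightharpoonup F_A$ weakly in $L^2$.
\item If $A_k\rightharpoonup A'$ and $F_{A_k}\rightharpoonup F$ weakly in $L^2$, then
$A'\in\mathfrak a_G(\B^5)$ and $F=F_{A'}$.
\end{enumerate}
\end{theorem}

Thus the classes $[A_k]$ have representatives bounded in $L^2$, and for any such
representatives every weak limit of the curvatures is the curvature of a weak connection. The
statement in \cite{PR} leaves the choice of representatives implicit, and its proof starts by
taking them bounded in $L^2$. Some restriction of this kind is necessary, see
Remark \ref{oscill}.

\subsection{The slicing condition is automatic}
Limits and competitors have to be weak connections. The next result, which we have not found
in the literature, removes the need to check this.

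\begin{theorem}[\textbf{characterization of weak connections}]\label{auto}
We have $\mathfrak A_G(M)=\Lc(M)$ for every Riemannian $4$-manifold $M$. Consequently
$\mathfrak a_G(\B^5)=\Lc(\B^5)$.
\end{theorem}

\subsection{Relation to earlier work}
The proof in \cite{PR} starts from the strong approximation of weak connections by connections
with finitely many defects, which requires a variant of Uhlenbeck's theorem and a construction
on grids of balls. Closure is deduced from it by treating the slices as a map into a metric
space and using $4$-dimensional compactness. Regularity is deduced from a Morrey version of
the approximation, the Coulomb gauges of Meyer-Rivi\`ere \cite{MeRi} and Tao-Tian \cite{TT},
a Luckhaus-type lemma and dimension reduction. The closure argument is extended to higher
dimensions in \cite{PR2}. Caniato and Rivi\`ere \cite{CR} report a missing term in
\cite[Proposition 2.1]{PR}, give a replacement, and prove $\epsilon$-regularity for stationary
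weak connections, again by approximation on grids.

None of these results is used here. We also do not reprove the approximation theorems, the
Coulomb gauge theorem in Morrey spaces, or the partial regularity of connections that are
merely stationary, since Theorem \ref{main} does not need them. Apart from textbook linear
analysis we quote two linear estimates, from \cite{IL} and \cite{Ad}, which are stated where
they are used.

Several of our ingredients have a history.
\begin{itemize}
\item Radial gauges are classical \cite{Uhl1}, and generic centers are used in \cite{TT}.
The flat case of Proposition \ref{poincare} is found in Auckly-Kapitanski \cite{AK}. Weak
continuity of the curvature for connection forms bounded in $L^p$, $p>2$, is proved by
Chen-Giron \cite{CG}. Our observation is that the energy alone gives such a bound, and that
for parallel transport it is enough to approximate the curvature in $L^1$, which mollification
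does.
\item Harmonic sections replace the Coulomb gauge in the work of Naber-Valtorta \cite{NV} and
of Ceki\'c \cite{Ce} on smooth Yang-Mills connections. What we add is Proposition \ref{H2},
which estimates their second derivatives for every $A\in\Lc$, with no smallness assumption.
A related statement to Theorem \ref{auto} is \cite[Appendix A]{CR}, where local $L^4$ gauges
are assumed and $W^{1,2}$ gauges are deduced.
\item We obtain the monotonicity formula \cite{Pr} by comparison with cones, as
Schoen-Uhlenbeck \cite{SU} do for harmonic maps. Lemma \ref{small} is an epiperimetric
inequality in the sense of Reifenberg \cite{Re} at the flat connection; see Caniato-Parise
\cite{CP} for such inequalities near smooth Yang-Mills cones. In Lemma \ref{conc} a point
defect ends a line of concentration, as in the dipoles of Brezis-Coron-Lieb \cite{BCL}.
\end{itemize}

\subsection{Plan of the paper}
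Section \ref{sec:transport} constructs axial and radial gauges in $\Lc$.\\
Section \ref{sec:closure} proves compactness and existence in $\Lc(\B^5)$.\\
Section \ref{sec:frames} studies harmonic frames and proves Theorem \ref{auto}. This completes
the proofs of Theorem \ref{wclos} and of part 1 of Theorem \ref{main}.\\
Section \ref{sec:reg} proves part 2 of Theorem \ref{main}.

\section{Parallel transport for $L^2$ connection forms}\label{sec:transport}
We realize $G$ as a subgroup of $O(N)$, inside the space $\Mat$ of real $N\times N$ matrices
with the Euclidean norm. On $\g$ this norm is equivalent to the given one. Constants $C$ may
depend on $G$, on the dimension and on fixed domains.

\subsection{Rules of calculus}\label{rules}
\textbf{Products.} Let $L$ be one of the operators $d$, $\operatorname{div}$, $\partial_i$,
and let $V\in L^2$ satisfy $LV\in L^1$. For $f\in W^{1,2}\cap L^\infty$ the Leibniz rule holds
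for $L(fV)$, as one sees by mollifying $f$. Hence the usual computation gives, for $A\in\Lc$,
\begin{equation}\label{cov}
F_{A^u}=u^{-1}F_Au\qquad\text{whenever }u,u^{-1}\in W^{1,2}\cap L^\infty(M,\Mat)\ .
\end{equation}
In particular gauges preserve $\Lc$ and $\YM$. In dimension $n\ge3$ there are cutoff functions
vanishing near a given point and tending to $1$ in $W^{1,2}$. So if $V\in L^2$, $f\in L^1$ and
$LV=f$ away from finitely many points, then $LV=f$ everywhere.

\medskip\noindent
\textbf{Mollification.} If $A\in\Lc(M)$ then $dA=F_A-A\wedge A\in L^1$. When $M$ is a ball, a
cube, an annulus or a sphere, a partition of unity, translation and convolution therefore give
forms $A_j$, smooth up to the boundary, with
\begin{equation}\label{moll}
A_j\to A\ \text{ in }L^2\ ,\qquad dA_j\to dA\ \text{ in }L^1\ ,\qquad
F_{A_j}\to F_A\ \text{ in }L^1\ .
\end{equation}
By Fubini's theorem, for each center a subsequence converges in the same way on almost every
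sphere. Hence almost every spherical slice of $A$ is in $\Lc$, and its curvature is the
tangential part of $F_A$. Likewise $F_{\psi^*A}=\psi^*F_A$ if $\psi$ is locally Lipschitz and
$\psi^*A_j$, $\psi^*dA_j$ converge to $\psi^*A$, $\psi^*dA$ in $L^2$, $L^1$ respectively.

\begin{lemma}[limits of gauges]\label{limit}
On a ball, cube or annulus, let $A_j\rightharpoonup A$ weakly in $L^2$ and
$A_j^{g_j}\rightharpoonup A'$ weakly in $L^1$, with $A'\in L^2$. Then a subsequence of the
$g_j$ converges a.e.\ to a gauge $g$, and $A'=A^g$.
\end{lemma}
\begin{proof}
The forms $dg_j=g_jA_j^{g_j}-A_jg_j$ are bounded in $L^1$, so $g_j\to g$ a.e.\ along a
subsequence. The product of a bounded a.e.\ convergent sequence and a weakly $L^1$-convergent
one converges weakly in $L^1$. Thus $dg=gA'-Ag\in L^2$.
\end{proof}

\subsection{Axial and radial gauges}
\begin{lemma}[axial gauge]\label{axial}
Let $I$ be a bounded interval with coordinate $t$, let $M$ be a cube or a sphere, and let
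$A\in\Lc(I\times M)$. There is a gauge $g$ with $A^g(\partial_t)=0$. In this gauge
$\partial_tA^g=F_{A^g}(\partial_t,\cdot)\in L^2$.
\end{lemma}
\begin{proof}
Take $A_j$ as in \eqref{moll}, and $t_0$ such that $A_j(t_0,\cdot)\to A(t_0,\cdot)$ in
$L^2(M)$ along a subsequence. Solve $\partial_tg_j=-A_j(\partial_t)g_j$ with $g_j=1$ at
$t=t_0$. Then $A_j^{g_j}(\partial_t)=0$ and
$\partial_tA_j^{g_j}=g_j^{-1}F_{A_j}(\partial_t,\cdot)g_j$, so
\[
|A_j^{g_j}|(t,z)\le|A_j|(t_0,z)+\int_I|F_{A_j}|(s,z)\,ds\ .
\]
The right side converges in $L^1$ to a function in $L^2$. Hence the $A_j^{g_j}$ are
equi-integrable, and a subsequence converges weakly in $L^1$ to an $L^2$ form with no
$dt$-component. Lemma \ref{limit} gives $g$. The last assertion is the definition of the
curvature.
\end{proof}

\begin{proposition}[Poincar\'e inequality modulo gauge]\label{poincare}
Let $n\ge2$, $\frac{2n}{n+1}\le p\le2$ and $q=\frac{n+1}{n}p$. For every $A\in\Lc(\B^n)$ there
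is a gauge $g$ with
\[
\|A^g\|_{L^q(\B^n)}\le C\|F_A\|_{L^p(\B^n)}\ .
\]
In particular, on a ball of radius $r$ there is a gauge with
$\|A^g\|_{L^2}\le Cr\|F_A\|_{L^2}$.
\end{proposition}
\begin{proof}
\textbf{Step 1.} \textit{Integrals over segments.} For $f$ on $\B^n$, extended by zero, put
\[
Xf(x,y):=|x-y|\int_0^1f\big(y+t(x-y)\big)\,dt\ ,\qquad x,y\in\B^n\ .
\]
The operator $X$ is bounded from $L^\infty$ to $L^\infty$. It is also bounded from $L^1$ to
$L^1$: integrate first in $x$ if $t\ge1/2$ and first in $y$ otherwise. Next we use the
classical computation for the X-ray transform. For $f\ge0$, polar coordinates around $y$ give
\begin{align*}
\|Xf\|_{L^2}^2&\le C\int_{\Sp^{n-1}}\int_{\R^n}\Big(\int_0^2f(y+s\theta)\,ds\Big)^2dy\,d\theta
\le C\int_{\Sp^{n-1}}\int_{\R^n}\int_\R f(z)f(z+t\theta)\,dt\,dz\,d\theta\\
&\le C\iint\frac{f(z)f(z')}{|z-z'|^{n-1}}\,dz\,dz'\le C\|f\|_{L^{2n/(n+1)}}^2\ ,
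\end{align*}
where the last step is the Hardy-Littlewood-Sobolev inequality. By interpolation with
$L^\infty$, $X$ is bounded from $L^p(\B^n)$ to $L^q(\B^n\times\B^n)$.

\textbf{Step 2.} \textit{Choice of the center.} Take $A_j$ as in \eqref{moll}. By Step 1 and
Fubini's theorem there are a subsequence and a point $y$ such that
\[
X|F_{A_j}|(\cdot,y)\to X|F_A|(\cdot,y)\ \text{ in }L^1\ ,\qquad
\big\|X|F_A|(\cdot,y)\big\|_{L^q}\le C\|F_A\|_{L^p}\ .
\]
Let $g_j(x)$ be the parallel transport of $A_j$ along the segment from $y$ to $x$. The smooth
form $A_j'=A_j^{g_j}$ vanishes on the vector field $x-y$, and so
\[
A_j'(x)=\int_0^1t\,F_{A_j'}\big(y+t(x-y)\big)(x-y,\cdot)\,dt\ ,\qquad
|A_j'|\le X|F_{A_j}|(\cdot,y)\ .
\]
As before, a subsequence converges weakly in $L^1$ to a form bounded by $X|F_A|(\cdot,y)$.
Since $q\ge2$, Lemma \ref{limit} concludes the proof.
\end{proof}

\section{Weak closure and existence of minimizers}\label{sec:closure}
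In this section we prove Theorem \ref{wclos} and part 1 of Theorem \ref{main} with $\Lc(\B^5)$
in place of $\mathfrak a_G(\B^5)$. The two spaces coincide by Theorem \ref{auto}, whose proof
does not use this section.

\subsection{Proof of Theorem \ref{wclos}}
The argument works on $\B^n$ for every $n\ge2$. We use the homotopy operator of
Iwaniec-Lutoborski \cite[Section 4]{IL}. It is a linear operator $K$ from $l$-forms to
$(l-1)$-forms on $\B^n$, $l\ge1$, which is bounded from $L^s$ to $W^{1,s}$ for all
$1<s<\infty$ and satisfies $\alpha=dK\alpha+Kd\alpha$ whenever $\alpha,d\alpha\in L^s$.

\begin{proof}
\textbf{Step 1.} \textit{Only an exact form fails to converge.} Let $q=2+2/n$. By
Proposition \ref{poincare}, after changing gauges and passing to a subsequence,
$A_k\rightharpoonup A$ in $L^q$. Then $dA_k=F_{A_k}-A_k\wedge A_k$ is bounded in $L^{q/2}$, and
$q/2>1$. Write
\[
A_k-A=d\xi_k+\beta_k\ ,\qquad \xi_k=K(A_k-A)\ ,\quad\beta_k=Kd(A_k-A)\ .
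\]
We have $\xi_k\rightharpoonup0$ in $W^{1,q}$ and $\beta_k\rightharpoonup0$ in $W^{1,q/2}$. By
Rellich's theorem we may assume that $\xi_k\to0$ a.e.\ and $\beta_k\to0$ in $L^1$. Since
$\beta_k=A_k-A-d\xi_k$ is bounded in $L^q$, also $\beta_k\to0$ in $L^2$.

\textbf{Step 2.} \textit{Removing the exact form.} As $G$ is compact, $\exp$ has bounded
derivative on $\g$, so $g_k=e^{-\xi_k}$ is a gauge. From
$g_k^{-1}dg_k=-\int_0^1\Ad(e^{t\xi_k})d\xi_k\,dt$ we get
\[
A_k^{g_k}-A=\beta_k+\big(\Ad(e^{\xi_k})-1\big)A_k-\int_0^1\big(\Ad(e^{t\xi_k})-1\big)d\xi_k\,dt\ .
\]
The last two terms are bounded by $C\min(1,|\xi_k|)(|A_k|+|d\xi_k|)$, which tends to zero in
$L^2$ by H\"older's inequality, because $q>2$. Thus $A_k^{g_k}\to A$ in $L^2$. The curvatures
then converge to $F_A$ as distributions, and they are bounded in $L^2$. This proves part 1.

\textbf{Step 3.} \textit{Other representatives.} In the setting of part 2, take $g_k$ and $A$
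from part 1. By Lemma \ref{limit} we may assume $g_k\to g$ a.e., with $A=(A')^g$. Hence
$A'\in\Lc$, and
$F_{A_k}=g_kF_{A_k^{g_k}}g_k^{-1}\rightharpoonup gF_Ag^{-1}=F_{A'}$.
\end{proof}

\begin{rmk}\label{oscill}
For arbitrary representatives, a weak limit of curvatures need not be a curvature. Let
$Y,Z\in\g$ with $[Z,Y]\ne0$, and put $A=Yx_2\,dx_3$ and $g_k=\exp(k\max(x_1,0)Z)$. The forms
$F_{A^{g_k}}$ converge weakly to $Y\,dx_2\wedge dx_3$ on $\{x_1<0\}$ and to
$Y_0\,dx_2\wedge dx_3$ on $\{x_1>0\}$. Here $Y_0$ is the projection of $Y$ on
$\ker\operatorname{ad}Z$, so $|Y_0|<|Y|$. By Lemma \ref{axial}, an element of $\Lc$ with this
curvature would be independent of $x_1$ near the origin in some gauge. The norm of its
curvature would be too, which is false.
\end{rmk}

\subsection{Proof of part 1 of Theorem \ref{main}}
\begin{proof}
Let $\pi(x)=x/|x|$. By Section \ref{rules}, for $a\in\Lc(\Sp^4)$ the cone $\pi^*a$ is in $\Lc$
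on every ball, and polar coordinates give
\begin{equation}\label{cone}
\int_{\B^5}|F_{\pi^*a}|^2=\YM(a)\ .
\end{equation}
So $\pi^*\phi$ is a competitor of finite energy.

A gauge restricts to a gauge on almost every sphere, so it changes neither the trace nor the
distance between slices. Lemma \ref{axial} on $(1/2,1)\times\Sp^4$ and the Cauchy-Schwarz
inequality give $\dist(A(r),A(s))^2\le C|r-s|\,\YM(A)$ for all $r,s\in(1/2,1)$ outside a null
set. If $A$ has trace $\phi$, letting $s\uparrow1$ yields
\begin{equation}\label{trace}
\dist(A(r),\phi)^2\le C(1-r)\,\YM(A)\qquad\text{for a.e. }r\in(1/2,1)\ .
\end{equation}
Let $A_k$ be a minimizing sequence. By Theorem \ref{wclos} we may assume that $A_k\to A$ in
$L^2$ and $\YM(A)\le\liminf\YM(A_k)$. Along a subsequence $A_k(r)\to A(r)$ in $L^2(\Sp^4)$ for
a.e.\ $r$. Then \eqref{trace} for $A_k$ gives $\dist(A(r),\phi)^2\le C(1-r)\sup_k\YM(A_k)$ for
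a.e.\ $r$. Thus $A$ has trace $\phi$ and is a minimizer.
\end{proof}

\section{Harmonic frames}\label{sec:frames}
Let $\Omega\subset\R^n$ be bounded and open, $n\ge3$, and let $A\in\Lc(\Omega)$, $F=F_A$. For
$\Mat$-valued functions we write $\nabla_iu=\partial_iu+A_iu$, and we keep $\partial$ and $d$
for ordinary derivatives. Under a change of gauge, $u$ and $\nabla u$ are replaced by
$g^{-1}u$ and $g^{-1}\nabla u$. Since the $A_i$ are skew-symmetric, we have Kato's inequality
$\big|d|u|\big|\le|\nabla u|$.

We call $u\in W^{1,2}(\Omega,\Mat)$ a \emph{harmonic frame} if $|u|\le\sqrt N$ and
\begin{equation}\label{harm}
\int_\Omega\langle\nabla u,\nabla v\rangle=0\qquad
\text{for all }v\in W^{1,2}_0\cap L^\infty(\Omega,\Mat)\ .
\end{equation}
This notion is gauge-invariant. To construct one, minimize $\int|\nabla u|^2$ among
$u\in1+W_0^{1,2}$ with $|u|\le\sqrt N$, by the direct method. The truncation
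$u\mapsto u\min(1,\sqrt N/|u|)$ does not increase $|\nabla u|$. So the minimizer also
minimizes among all bounded maps in $1+W^{1,2}_0$, and \eqref{harm} follows. Comparison with
the constant map $1$ and Poincar\'e's inequality give
\begin{equation}\label{H1}
\|\nabla u\|_{L^2(\Omega)}+\|u-1\|_{L^2(\Omega)}\le C\|A\|_{L^2(\Omega)}\ .
\end{equation}

\subsection{The estimate on second derivatives}
\begin{proposition}\label{H2}
If $u$ is a harmonic frame on a ball $B_{2r}$, then $\nabla u\in W^{1,1}(B_r)$ and
\[
\int_{B_r}|\nabla\nabla u|^2+|\nabla u|^4\le C\int_{B_{2r}}|F|^2+r^{-2}|\nabla u|^2\ .
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} \textit{Caccioppoli's inequality.} Put $V=\nabla u$. Taking $v=\zeta^2u$ in
\eqref{harm} and using the bound on $|u|$, we find
\begin{equation}\label{cacc}
\|\zeta V\|_{L^2}\le C\|d\zeta\|_{L^2}\qquad
\text{for all scalar }\zeta\in W_0^{1,2}\cap L^\infty\ .
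\end{equation}

\textbf{Step 2.} \textit{Difference quotients in an axial gauge.} Fix a cube
$Q\subset B_{2r}$, a function $\eta\in C_c^\infty(Q,[0,1])$ and an index $i$. By
Lemma \ref{axial} we may assume that $A_i=0$ on $Q$. Then $\partial_iu=V_i$ and
$|\partial_iA|\le|F|$. For small $h$ write $f_h=f(\cdot+he_i)$ and $\delta_hf=(f_h-f)/h$. The
function $w=\delta_hu$ is bounded and of class $W^{1,2}$, and
\[
\delta_hV=\nabla w+(\delta_hA)u_h\ .
\]
Subtract \eqref{harm} from its translate, and test with $v=\eta^2w$. This gives
\begin{equation}\label{diffeq}
\int\langle\nabla w,\nabla v\rangle
=-\int\langle(\delta_hA)u_h,\nabla v\rangle-\int\langle V_h,(\delta_hA)v\rangle\ .
\end{equation}
Set $\alpha=\|\nabla(\eta w)\|_{L^2}<\infty$ and
$\beta=\|F\|_{L^2(Q)}+\|d\eta\|_{L^\infty}\|V\|_{L^2(Q)}$. Then
$\|w\,d\eta\|_{L^2}+\|\eta\,\delta_hA\|_{L^2}\le C\beta$. Applying \eqref{cacc} to
$\zeta=|\eta w|$ and to its translate, and then Kato's inequality, we get
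\begin{equation}\label{key}
\big\||\eta w|\,V\big\|_{L^2}+\big\||\eta w|\,V_h\big\|_{L^2}\le C\alpha\ .
\end{equation}
The left side of \eqref{diffeq} equals $\alpha^2-\|w\,d\eta\|_{L^2}^2$. Since
$\nabla v=\eta\nabla(\eta w)+\eta w\,d\eta$, the first term on the right is at most
$C\beta(\alpha+\beta)$. By \eqref{key} the second is at most $C\beta\alpha$. Hence
$\alpha\le C\beta$.

\textbf{Step 3.} \textit{Conclusion.} It follows that $\|\eta\,\delta_hV\|_{L^2}\le C\beta$.
Letting $h\to0$ here and in \eqref{key}, we obtain
\[
\|\eta\nabla_iV\|_{L^2}+\big\|\eta|V_i|\,V\big\|_{L^2}\le C\beta\ .
\]
By the Leibniz rule this inequality also holds in the original gauge, where
$\partial_iV=\nabla_iV-A_iV$ is locally in $L^1$. Now sum over $i$ and over a bounded number of
cubes of size comparable to $r$.
\end{proof}

\subsection{From harmonic frames to gauges}
\begin{lemma}\label{project}
For $\Omega'\Subset\Omega$ there is $\epsilon>0$ with the following property. Let $u$ be a
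harmonic frame satisfying \eqref{H1}, and assume that
\begin{equation}\label{potential}
\int_\Omega|A|^2+\sup_{x\in\Omega'}\int_\Omega\frac{|\nabla u|^2(y)}{|x-y|^{n-2}}\,dy\le\epsilon\ .
\end{equation}
Then on $\Omega'$ we have $|u^{-1}|\le C$, and $\omega:=A^u=u^{-1}\nabla u$ satisfies
\begin{equation}\label{omega}
\partial_i\omega_j=u^{-1}\nabla_i\nabla_ju-\omega_i\omega_j\ .
\end{equation}
Moreover there is a gauge $g$ on $\Omega'$ such that
\[
|A^g|\le C|\nabla u|\ ,\qquad|\partial A^g|\le C\big(|\nabla\nabla u|+|\nabla u|^2\big)\ ,
\]
and $A^g$ is smooth on every open set where $\omega$ is smooth.
\end{lemma}
\begin{proof}
Let $G$ act on $\Mat$ by left multiplication. If $H$ is a smooth equivariant $\Mat$-valued
map, then $DH(u)(Yu)=YH(u)$ for $Y\in\g$, and so $\nabla(H(u))=DH(u)\nabla u$. Similarly
$d(\Phi(u))=D\Phi(u)\nabla u$ if $\Phi$ is an invariant function.

\textbf{Step 1.} \textit{The frame stays close to $G$.} Fix $\kappa>0$ such that the
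$2\kappa$-neighborhood of $G$ consists of invertible matrices and carries a smooth nearest
point projection $\Pi$ onto $G$. The map $\Pi$ is equivariant. Let $\Phi:\Mat\to[0,\infty)$ be
a smooth nondecreasing function of the squared distance to $G$, equal to it up to the value
$2\kappa^2$ and constant beyond $3\kappa^2$. Then $\Phi$ is invariant and
$\operatorname{grad}\Phi$ is equivariant. Taking $v=\zeta\operatorname{grad}\Phi(u)$ with
$\zeta\in C_c^\infty$ in \eqref{harm}, we find
\[
\Delta(\Phi(u))=\sum_iD^2\Phi(u)(\nabla_iu,\nabla_iu)\ge-C|\nabla u|^2\ .
\]
By Green's formula on a ball of fixed radius and by \eqref{H1}, for a.e.\ $x\in\Omega'$
\[
\Phi(u(x))\le C\int_\Omega|u-1|^2+C\int_\Omega\frac{|\nabla u|^2(y)}{|x-y|^{n-2}}\,dy
\le C\epsilon\ .
\]
For small $\epsilon$, $u$ is therefore within distance $\kappa$ of $G$ on $\Omega'$. So
$u^{-1}$ is bounded, and \eqref{omega} follows from the Leibniz rule.

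\textbf{Step 2.} \textit{Projection.} Put $g=\Pi(u)$ and $s=g^{-1}u$. Since $\nabla u=u\omega$
and $\Pi$ is equivariant,
\[
A^g=g^{-1}\nabla g=D\Pi(s)(s\omega)\ ,\qquad ds=s\omega-A^gs\ .
\]
Hence $|A^g|+|ds|\le C|\omega|$ and $|\partial A^g|\le C(|\partial\omega|+|\omega|^2)$, which
together with \eqref{omega} gives the estimates. The two formulas express $ds$ as a smooth
function of $s$ and $\omega$. So where $\omega$ is smooth, $s$ and $A^g$ are smooth.
\end{proof}

\subsection{Dimension four and proof of Theorem \ref{auto}}
\begin{proposition}\label{four}
Let $\Omega'\Subset\Omega\subset\R^4$ and $A\in\Lc(\Omega)$. If
$\gamma:=\|A\|_{L^2(\Omega)}+\|F\|_{L^2(\Omega)}$ is small enough, depending on $\Omega$,
$\Omega'$ and $G$, then there is a gauge $g$ on $\Omega'$ with
$\|A^g\|_{W^{1,2}(\Omega')}+\|A^g\|_{L^4(\Omega')}\le C\gamma$.
\end{proposition}
\begin{proof}
Let $u$ be a harmonic frame satisfying \eqref{H1}. Let $\eta\in C_c^\infty(\Omega)$ equal $1$
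near $\overline{\Omega'}$, and put $f=\eta|\nabla u|$. Proposition \ref{H2} and Kato's
inequality give $\|df\|_{L^2}\le C\gamma$. By the inequalities of Hardy and Sobolev in $\R^4$,
\[
\sup_x\int\frac{f^2(y)}{|x-y|^2}\,dy+\|f\|_{L^4}^2\le C\gamma^2\ .
\]
So \eqref{potential} holds, and Lemma \ref{project} and Proposition \ref{H2} give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
In a chart, each point is the center of a ball on which $\|F\|_{L^2}$ is as small as we wish.
Rescaling this ball to unit size does not change $\|F\|_{L^2}$. Proposition \ref{poincare}
makes $\|A\|_{L^2}$ small too, and Proposition \ref{four} gives a $W^{1,2}$ representative near
the point. The second assertion follows because almost all slices of $A\in\Lc(\B^5)$ are in
$\Lc$, by Section \ref{rules}.
\end{proof}

\begin{corollary}\label{sphere}
If $a\in\Lc(\Sp^4)$ and $\YM(a)$ is small enough, there is a gauge $g$ on $\Sp^4$ with
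$\|a^g\|_{L^4}\le C\|F_a\|_{L^2}$.
\end{corollary}
\begin{proof}
Both norms are conformally invariant, so we may pass to $\R^4$ by stereographic projection.
Propositions \ref{poincare} and \ref{four}, rescaled to $B_k\Subset B_{2k}$, give gauges $g_k$
on $B_k$ with $\|a^{g_k}\|_{L^4(B_k)}\le C\|F_a\|_{L^2}$. By Lemma \ref{limit} and a diagonal
argument there is $g\in W^{1,2}_{loc}(\R^4,G)$ with the same bound on $\R^4$. On the sphere,
$dg=ga^g-ag$ away from the pole, hence everywhere, and the right side is in $L^2(\Sp^4)$.
\end{proof}

\subsection{Dimension five: smoothness from energy decay}
We use the following case of Adams' theorem \cite[Theorem 3.1]{Ad}: if $f$ has compact support
in $\R^5$ and $\int_{B_r(x)}|f|^2\le Cr^2$ for all balls, then
$|x|^{-4}*|f|\in L^6_{loc}$.

\begin{proposition}\label{smooth}
There is $\epsilon>0$ with the following property. Let $B_2\subset\R^5$, and let
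$A\in\Lc(B_2)$ solve $\sum_i\big(\partial_iF_{ij}+[A_i,F_{ij}]\big)=0$ in the sense of
distributions. If
\[
\int_{B_r(x)}|F|^2\le\epsilon r^2\qquad\text{for all }x\in B_1,\ r\le1\ ,
\]
then the origin is a regular point.
\end{proposition}
\begin{proof}
By Proposition \ref{poincare} we may assume $\int_{B_1}|A|^2\le C\epsilon$. Let $u$ be a
harmonic frame on $B_1$ satisfying \eqref{H1}.

\textbf{Step 1.} \textit{Comparison with harmonic functions.} Fix $x\in B_{1/2}$ and
$r\le1/2$, and put $J(r)=\int_{B_r(x)}|\nabla u|^2$. Since $J$ is gauge-invariant, we may
estimate it in a gauge on $B_r(x)$ in which
$\alpha^2:=\int_{B_r(x)}|A|^2\le C\epsilon r^4$. Let $h$ be the ordinary harmonic function on
$B_r(x)$ with the boundary values of $u$. Then $v=u-h$ is bounded, and \eqref{harm} gives
\[
\|dv\|_{L^2}^2=\int\langle du,dv\rangle=-\int\langle Au,dv\rangle-\int\langle\nabla u,Av\rangle
\le C\alpha\big(\|dv\|_{L^2}+J(r)^{1/2}\big)\ .
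\]
For $\theta<1$ we also have
$\int_{B_{\theta r}(x)}|dh|^2\le\theta^5\int_{B_r(x)}|dh|^2\le C\theta^5(J(r)+\alpha^2)$.
Since $\nabla u=dh+dv+Au$, it follows that
\[
J(\theta r)\le C\theta^5J(r)+C\theta^{-5}\epsilon r^4\ .
\]
Fix $\theta$ with $C\theta\le1/2$. Iterating from $J(1/2)\le C\epsilon$, we get
$J(r)\le C\epsilon r^4$.

\textbf{Step 2.} \textit{The form $\omega$ is in $L^6$.} Summing the last bound over dyadic
annuli gives \eqref{potential} with $\Omega'=B_{1/2}$, if $\epsilon$ is small. So
Lemma \ref{project} applies. By \eqref{omega} and Proposition \ref{H2},
$\int_{B_r(x)}|\partial\omega|^2\le Cr^2$ for $x\in B_{1/4}$ and $r\le1/4$. On $B_{1/4}$ the
form $\omega$ differs from its mean by at most $C|x|^{-4}*(|\partial\omega|1_{B_{1/4}})$. Hence
$\omega\in L^6(B_{1/4})$ by Adams' theorem.

\textbf{Step 3.} \textit{Bootstrap.} By \eqref{cov} and the Leibniz rule, $\omega=A^u$ solves
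the Yang-Mills equation too. By \eqref{harm} and \eqref{omega},
$\sum_i\partial_i\omega_i=-\sum_i\omega_i^2$. Therefore
\[
\Delta\omega_j=-\sum_i\Big([\omega_i,(F_\omega)_{ij}]+\partial_i[\omega_i,\omega_j]
+\partial_j(\omega_i^2)\Big)\ ,\qquad
|\Delta\omega|\le C|\omega|\big(|\partial\omega|+|\omega|^2\big)\ .
\]
Suppose that $\omega\in W^{1,p}_{loc}(B_{1/4})$ with $2\le p\le5$. Since $\omega\in L^6$,
Sobolev's inequality gives $|\omega|^2\in L^p_{loc}$, and so $\Delta\omega\in L^s_{loc}$ with
$\frac1s=\frac1p+\frac16$. Thus $\omega\in W^{2,s}_{loc}\subset W^{1,\tilde p}_{loc}$ with
$\frac1{\tilde p}=\frac1p-\frac1{30}$. Starting from $p=2$ we reach $p=6$. Then $\omega$ is
continuous and in $W^{2,6}_{loc}$, and it is smooth by Schauder theory. Lemma \ref{project}
concludes the proof.
\end{proof}

\section{The regularity of minimizers}\label{sec:reg}
\subsection{Three competitors}
A \emph{filling} of $a\in\Lc(\Sp^4)$ is a form $\hat A\in\Lc(B_2)$, $B_2\subset\R^5$, which
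equals $\pi^*a$ outside $B_1$. Let
\[
m(a):=\inf\left\{\int_{B_1}|F_{\hat A}|^2:\ \hat A\text{ is a filling of }a\right\}\ .
\]
If $g$ is a gauge on $\Sp^4$ then $g\circ\pi$ is a gauge on $B_2$, so $m(a^g)=m(a)$. The first
competitor is the cone, which by \eqref{cone} gives
\begin{equation}\label{mcone}
m(a)\le\YM(a)\ .
\end{equation}
We improve on it in two cases: when the energy of $a$ is small, and when it is concentrated.

\begin{lemma}[small energy]\label{small}
There is $\epsilon_0>0$ such that $\YM(a)\le\epsilon_0$ implies $m(a)\le\frac12\YM(a)$.
\end{lemma}
\begin{proof}
Put $\gamma=\|F_a\|_{L^2}$. By Corollary \ref{sphere} we may assume $\|a\|_{L^4}\le C\gamma$,
so that $\|da\|_{L^2}\le\gamma+C\gamma^2$. Take the Hodge decomposition $a=b+d\xi$, with
$d^*b=0$ and $\int\xi=0$. With $D$ the Levi-Civita derivative, Bochner's formula on $\Sp^4$
reads
\[
\|Db\|_{L^2}^2+3\|b\|_{L^2}^2=\|db\|_{L^2}^2=\|da\|_{L^2}^2\ .
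\]
In particular $b$, $d\xi=a-b$ and $\xi$ have $L^4$-norms at most $C\gamma$. Let
$f=\min(|x|^2,1)$ and
\[
\hat A=f\,\pi^*b+d(f\,\pi^*\xi)\ .
\]
Then $\hat A=\pi^*a$ outside $B_1$, $\|\hat A\|_{L^4(B_2)}\le C\gamma$, and
$d\hat A=df\wedge\pi^*b+f\pi^*db$. So $\hat A$ is a filling of $a$, and
\[
\int_{B_1}|d\hat A|^2=\big(4\|b\|_{L^2}^2+\|db\|_{L^2}^2\big)\int_0^1\rho^4\,d\rho
\le\frac7{15}\|da\|_{L^2}^2\ .
\]
Hence $\|F_{\hat A}\|_{L^2(B_1)}\le\sqrt{7/15}\,\gamma+C\gamma^2$, and $7/15<1/2$.
\end{proof}

For $p\in\Sp^4$ let $y\in\R^4$ be stereographic coordinates with $y(p)=0$, and let
$D_s=D_s(p)$ be the cap $\{|y|<s\}$.

\begin{lemma}[concentrated energy]\label{conc}
For all $\Lambda,\mu>0$ there is $\sigma>0$ with the following property. If
$\YM(a)\le\Lambda$ and $\int_{D_\sigma(p)}|F_a|^2\ge\mu$ for some $p$, then
$m(a)\le\YM(a)-\mu/2$.
\end{lemma}
\begin{proof}
Let $\tau,\delta_0\in(0,1/16)$ be small constants, to be fixed in terms of $\Lambda$ and $\mu$.

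\textbf{Step 1.} \textit{A neck of small energy.} Put $\delta_j=(\tau/4)^j\delta_0$, fix an
integer $k>\Lambda/\tau$, and let $\sigma=\delta_k$. The annuli
$D_{4\delta_j}\setminus D_{\tau\delta_j}$, $0\le j<k$, are disjoint. So for some
$\delta\in[\sigma,\delta_0]$ the energy of $a$ in $D_{4\delta}\setminus D_{\tau\delta}$ is at
most $\tau$.

\textbf{Step 2.} \textit{Cutting off the concentrated part.} In this step we use the
coordinates $y/\delta$, in which $D_{4\delta}$ is the Euclidean ball $B_4\subset\R^4$.
H\"older's inequality on $B_\tau$ and on $B_4\setminus B_\tau$ gives
\[
\|F_a\|_{L^{8/5}(B_4)}\le C\gamma\ ,\qquad\gamma:=\sqrt{(1+\Lambda)\tau}\ .
\]
By Proposition \ref{poincare} with $p=8/5$, in some gauge $a$ has $L^2(B_4)$-norm at most
$C\gamma$. For small $\tau$, Proposition \ref{four} on $\{1/2<|y|<4\}$ then gives a gauge $g$
on $\{1<|y|<3\}$ in which $\|a^g\|_{L^4}\le C\gamma$. Choose $s\in(1,2)$ such that the trace of
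$g$ on $\partial B_s$ is $W^{1,2}$, and redefine $g$ on $B_s$ as $g(sy/|y|)$. This is a gauge on
$B_3$. Let $\chi$ be a cutoff function equal to $0$ on $B_2$ and to $1$ near $\partial B_3$.
Define $a'=(\chi a^g)^{g^{-1}}$ on $B_3$, and $a'=a$ on the rest of the sphere. Since
\[
F_{\chi a^g}=\chi F_{a^g}+d\chi\wedge a^g+(\chi^2-\chi)\,a^g\wedge a^g\ ,
\]
the energy of $a'$ in $B_3$ is at most $C\gamma^2$. Fix $\tau$ so that this is at most $\mu/4$.
As $D_\sigma\subset D_{3\delta}$, we have found $a'\in\Lc(\Sp^4)$ with
\[
a'=a\ \text{ outside }D_{3\delta}\ ,\qquad\YM(a')\le\YM(a)-3\mu/4\ .
\]

\textbf{Step 3.} \textit{Joining the cones over $a$ and $a'$.} On $B_2\subset\R^5$ use the
coordinates $y=y(\pi(x))$ and $t=|x|-(1-4\delta)$. They are uniformly bi-Lipschitz on
\[
Q=\{|y|+|t|<4\delta\}\subset B_1\setminus B_{1/2}\ .
\]
Define $\psi:B_2\to\Sp^4$ by $\psi=\pi$ outside $Q$ and by
\[
\psi(y,t)=\frac{4\delta\,y}{|y|+|t|}\qquad\text{in }Q\ .
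\]
This map is locally Lipschitz away from the origin and the center of $Q$. Parametrize the two
halves of $Q$ by $(y,t)=s\,(z,\pm(4\delta-|z|))$, with $0<s<1$ and $|z|<4\delta$. Then $\psi=z$,
$|d\psi|\le C/s$ and $dy\,dt=4\delta s^4\,ds\,dz$. So for an $l$-form $\beta$ on $\Sp^4$,
\begin{equation}\label{pull}
\int_Q|\psi^*\beta|^q\le C\delta\int_{\Sp^4}|\beta|^q\qquad\text{if }lq\le4\ .
\end{equation}
By Section \ref{rules}, $\psi^*a$ and $\psi^*a'$ belong to $\Lc(B_2)$, with curvatures
$\psi^*F_a$ and $\psi^*F_{a'}$.

Put $\hat A=\psi^*a$ where $t>0$ and $\hat A=\psi^*a'$ where $t<0$. At each point of $\{t=0\}$
other than the center of $Q$, the value of $\psi$ lies outside $D_{4\delta}$, so the two forms
agree near that point. Single points are removable, so $\hat A$ is a filling of $a$. By
\eqref{pull},
\[
m(a)\le\YM(a')+4\delta\,\YM(a)+C\delta\big(\YM(a)+\YM(a')\big)
\le\YM(a)-3\mu/4+C\delta_0\Lambda\ .
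\]
It remains to fix $\delta_0$ with $C\delta_0\Lambda\le\mu/4$.
\end{proof}

\subsection{Proof of part 2 of Theorem \ref{main}}
\begin{proof}
Let $A$ be a minimizer and $F=F_A$. By Theorem \ref{auto}, every element of $\Lc(\B^5)$ which
equals $A$ outside a compact set is a competitor. The variations $A+t\eta$ with
$\eta\in C_c^\infty$ show that $A$ solves the Yang-Mills equation in the sense of
distributions. For $B_r(x)\Subset\B^5$ put
\[
E(x,r)=\int_{B_r(x)}|F|^2\ ,\qquad e(x,r)=\frac{E(x,r)}r\ .
\]
When the center is fixed we take it as the origin and omit it. We then write $T(r)=\YM(A(r))$.
By conformal invariance, $T(r)$ is the contribution of the tangential part of $F$ to
$E'(r)=\int_{\partial B_r}|F|^2$.

\textbf{Step 1.} \textit{Comparison and monotonicity.} For a.e.\ $r$ the approximations
\eqref{moll} converge on $\partial B_r$, along a subsequence. Pull them back by the map which
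is the identity outside $B_r$ and the radial projection onto $\partial B_r$ inside. In the
limit we see that the form equal to $A$ outside $B_r$ and to $\pi^*A(r)$ inside is in
$\Lc(\B^5)$. Now let $\hat A$ be a filling of $A(r)$. The form $\hat A-\pi^*A(r)$ is in $L^2$,
has differential in $L^1$ and vanishes outside $B_1$. Rescaling it to $B_r$ and adding it, we
get a competitor whose energy in $B_r$ is $r\int_{B_1}|F_{\hat A}|^2$. With \eqref{mcone},
\begin{equation}\label{chain}
e(r)\le m(A(r))\le T(r)\le E'(r)\qquad\text{for a.e. }r\ .
\end{equation}
In particular $\lambda(r):=re'(r)=E'(r)-e(r)\ge0$, and $e$ is nondecreasing.

\textbf{Step 2.} \textit{$\epsilon$-regularity.} Suppose that $e(R)\le\epsilon_0/2$. Then
$e(r)\le T(r)/2$ for a.e.\ $r<R$. Indeed this follows from Lemma \ref{small} and \eqref{chain}
if $T(r)\le\epsilon_0$, and from $e(r)\le\epsilon_0/2$ otherwise. Hence $rE'\ge2E$, and
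\[
E(r)\le(r/R)^2E(R)\qquad\text{for }r\le R\ .
\]
If $e(x_0,2R)\le\epsilon_1\le\epsilon_0/4$, then $e(x,R)\le2\epsilon_1$ and this decay holds at
every center $x\in B_R(x_0)$. Rescaling by $R$ and applying Proposition \ref{smooth}, we find
$\epsilon_1>0$ such that
\begin{equation}\label{density}
E(x,r)>\epsilon_1r\qquad\text{whenever $x$ is singular and }B_r(x)\Subset\B^5\ .
\end{equation}

\textbf{Step 3.} \textit{Singular points do not accumulate.} Take any point of $\B^5$ as the
origin, and fix $B_R\Subset\B^5$. Let $\mu=\epsilon_1/4$ and $\Lambda=e(R)+\mu$, and let
$\sigma$ be given by Lemma \ref{conc}. Choose $\kappa\in(0,1/2)$ such that $\pi$ maps
$B_{\kappa|x|}(x)$ into $D_\sigma(\pi(x))$ for all $x\neq0$.

Let $x$ be a singular point with $0<r=|x|<R/2$. We claim that for a.e.\ $\rho<R$
\begin{equation}\label{claim}
\int_{\partial B_\rho\cap B_{\kappa r}(x)}|F|^2\le\mu+C_0\lambda(\rho)\ ,\qquad
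C_0:=1+2\Lambda/\mu\ .
\end{equation}
If $\lambda(\rho)\ge\mu/2$, the left side is at most $E'=e+\lambda\le C_0\lambda$. If
$\lambda(\rho)<\mu/2$, then \eqref{chain} gives $T(\rho)\le\Lambda$ and
$m(A(\rho))>T(\rho)-\mu/2$. By Lemma \ref{conc}, the tangential part of $F$ then contributes
less than $\mu$ to the left side. The remaining part contributes at most $E'-T\le\lambda$.
This proves \eqref{claim}.

Integrate \eqref{claim} over $|\rho-r|<\kappa r$, and use \eqref{density} and
$\lambda=\rho e'$. We obtain
\[
4\mu\kappa r\le2\mu\kappa r+2C_0r\big(e(2r)-e(0^+)\big)\ ,\qquad\text{that is,}\qquad
e(2r)-e(0^+)\ge\frac{\mu\kappa}{C_0}\ .
\]
This is impossible for small $r$. So every point of $\B^5$ has a punctured neighborhood free
of singular points, and each compact set contains only finitely many of them.
\end{proof}

\end{document}
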